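\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\F}{\dot{\mathrm{F}}}
\newcommand{\T}{\mathrm{T}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\allowdisplaybreaks

\title[Tent space characterizations by general kernels]{Tent space characterizations of Triebel--Lizorkin spaces by general kernels}
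\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for $r\geq1$, a convolution kernel characterizes the endpoint Triebel--Lizorkin space $\F^\beta_{\infty,q}$ in the tent space $\T^{\infty,q,r}_\beta$ if and only if its extension operator is bounded and its Fourier transform vanishes identically on no ray. The kernel may be any finite measure or compactly supported distribution. The two conditions are sufficient for all spaces $\F^\beta_{p,q}$, and the restriction on $r$ cannot be dropped. The proof rests on a Wiener lemma for homogeneous Fourier multipliers. We also give explicit criteria, and we determine all kernels for which the recent characterization of Haardt holds for every $q$ and $r$.
\end{abstract}
\maketitle

\section{Introduction}

Membership of $f$ in a homogeneous Triebel--Lizorkin space can be read off from an extension $(\Phi_s*f)(x)$ to the upper half-space, where $\Phi_s=s^{-d}\Phi(\cdot/s)$. The model case is the description of $\mathrm{BMO}$ by Carleson measures \cite{FS72}. Auscher, Bechtel and Haardt \cite{ABH} for $p<\infty$, and Haardt \cite[Thm.~2.5]{Haardt} for $p=\infty$, proved that
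\begin{equation}\label{eq:intro}
f\in\F^\beta_{p,q}\quad\Longleftrightarrow\quad \Phi_s*f\in\T^{p,q,r}_\beta
\end{equation}
for all $0<r\leq\infty$. Here $\T^{p,q,r}_\beta$ is a tent space with $\L^r$-averages over Whitney boxes. Their kernels are Schwartz functions whose moments of order at most $\beta$ vanish and whose Fourier transform has no zero on some dyadic annulus. We ask for which kernels \eqref{eq:intro} is true.

Two conditions are clearly involved. The first is the \emph{direct estimate}
\begin{equation}\tag{$\mathrm D_p$}
\|\Phi_s*f\|_{\T^{p,q,r}_\beta}\lesssim\|f\|_{\F^\beta_{p,q}}\qquad\text{whenever }\hat f\in C_c^\infty(\IR^d\setminus\{0\}).
\end{equation}
The second is the \emph{Tauberian condition}
\begin{equation}\tag{T}
\text{for every $\xi\neq0$ there is $s>0$ with $\hat\Phi(s\xi)\neq0$.}
\end{equation}
Our main result, Theorem~\ref{thm:main}, says that nothing else is involved: for $r\geq1$,
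\[
\Phi\text{ characterizes }\F^\beta_{\infty,q}\text{ in }\T^{\infty,q,r}_\beta\quad\Longleftrightarrow\quad(\mathrm D_\infty)\text{ and (T)}.
\]
Moreover, $(\mathrm D_p)$ and (T) are sufficient for all $0<p,q\leq\infty$. Our only standing assumption is that each Littlewood--Paley piece of $\Phi$ is integrable. This is what gives a meaning to $\Phi*f$ for bounded band-limited $f$.

\subsection{Earlier work and new results}

\subsubsection{The converse estimate}
For Schwartz kernels, characterizations under a Tauberian condition along rays are due to Bui, Paluszy\'nski and Taibleson \cite{BPT}, and to Bui and Taibleson \cite{BT} for $p=\infty$. The recent matrix-weighted version of \eqref{eq:intro} in \cite{BGX} also uses Schwartz kernels. Bui and Candy \cite{BC} treat non-smooth kernels, with dyadic scales and without Whitney averages. They require that $\hat\Phi$ has more than $d+d/\min\{p,q\}$ derivatives away from the origin, with power bounds at zero and infinity.

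The results closest in spirit to ours are those of H\"ormander \cite[Thm.~3.8]{Hormander} and Sato \cite{Sato}. They deduce the converse square function estimate on $\L^p$, $1<p<\infty$, from the direct one by inverting a homogeneous multiplier. They assume the direct estimate for an open range of exponents and interpolate, which is not possible at an endpoint. Sato also treats $\mathrm H^p$ for $p$ near $1$, under a regularity condition on the kernel. Theorem~\ref{thm:main} uses the direct estimate only in the space under consideration, and no regularity. For $1<p<\infty$ and $q\geq1$, its converse estimate follows from (T) alone.

\subsubsection{Explicit conditions}
Section~\ref{sec:explicit} makes $(\mathrm D_\infty)$ concrete. Let $\varphi$ be one fixed Littlewood--Paley function. Given (T), we obtain the following necessary and sufficient conditions for \eqref{eq:intro} with $p=\infty$.
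\begin{itemize}
\item For $q<1\leq r$ and $\hat\Phi(\xi)=O(|\xi|^{\beta+\varepsilon})$ at the origin, the condition is $\Phi_s*\varphi\in\T^{q,q,r}_\beta$.
\item For compactly supported distributions and $r\geq1$, it is the diagonal estimate $(\mathrm D_q)$.
\item For $\mathrm{BMO}$ and measures with a $\log^{3/2}$-moment, it is $\sup_{\xi\ne0}\int_0^\infty|\hat\Phi(s\xi)|^2\,\frac{\d s}s<\infty$.
\item For all $q$ and $r$ at once, as in \cite[Thm.~2.5]{Haardt}, it is that $\hat\Phi$ is smooth off the origin, of Schwartz type at infinity, and that $|\xi|^{|\alpha|-\beta}\partial^\alpha\hat\Phi(\xi)$ decays faster than every power of $1/|\log|\xi||$ at the origin, for every $\alpha$.
\end{itemize}
See Corollary~\ref{cor:exact} and Theorem~\ref{thm:universal}. For $q\geq1$ we also give a sufficient size condition with weight $\log^{1/q}$, and this exponent is optimal for $d\geq2$. The same exponent governs the shifted square functions of Park \cite{Park}.

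\subsubsection{Limits}
Section~\ref{sec:counter} shows that the main theorem fails for all $q,r<1$ and suitable $\beta$. It also shows that (T) alone does not give the converse estimate at $p=\infty$. Two questions remain open. We do not know whether the main theorem holds for $r<1\leq q$. We also do not have an explicit form of $(\mathrm D_\infty)$ for every kernel; for $q>1$ it contains the $\L^q$-multiplier problem $(\mathrm D_q)$.

\subsection{Roadmap and methods}
Section~\ref{sec:char} follows the strategy of \cite{Hormander,Sato} and reduces the converse estimate to the inversion of a homogeneous multiplier. The core of the paper is Theorem~\ref{thm:wiener} in Section~\ref{sec:wiener}: a bounded homogeneous multiplier of $\F^0_{p,q}$ is a norm limit of smooth ones, and is therefore invertible if its symbol has no zeros. Homogeneous multipliers of $\mathrm H^1(\IR^2)$ were studied in \cite{DP}, but we are not aware of an earlier statement of this kind. For $p=\infty$, and for $p\leq1$ with $p<q$, a gliding hump argument shows that boundedness forces the far part of the operator to be small. For the other exponents we use the method of rotations \cite{CZ}; compare \cite{CD}. Sections~\ref{sec:explicit} and~\ref{sec:counter} contain the explicit criteria and the counterexamples.

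\subsection{Notation}
We write $\jb x=1+|x|$ and $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,\d x$. The space $\cS_c$ consists of all $\psi$ with $\hat\psi\in C_c^\infty(\IR^d\setminus\{0\})$, and $\cS'_\infty$ is $\cS'$ modulo polynomials. We fix a radial $\varphi\in\cS_c$ such that $\hat\varphi\geq0$ is supported in $\{\frac12\leq|\xi|\leq2\}$, positive on $\{\frac35\leq|\xi|\leq\frac53\}$, equal to $1$ near the unit sphere, and satisfies $\sum_j\hat\varphi(2^j\xi)^2=1$ for $\xi\neq0$. The spaces $\F^\beta_{p,q}\subset\cS'_\infty$ are normed with $\varphi$ as in \cite{FJ}. We put $\Delta_jf=\varphi_{2^j}*\varphi_{2^j}*f$.

Let $P_0=[0,1)^d$. A dyadic cube is $Q=x_Q+\ell(Q)P_0$, and the cubes of side length $2^j$ form the generation $\square_j$. We set $\bar Q=(\ell(Q)/2,\ell(Q)]\times Q$ and
\[
\psi^Q(x)=\psi\Big(\frac{x-x_Q}{\ell(Q)}\Big),\qquad G_Q(s,x)=G\Big(\frac s{\ell(Q)},\frac{x-x_Q}{\ell(Q)}\Big).
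\]
For a function $F$ on $\IR^{d+1}_+$, let $A_F(t,x)$ be its $\L^r$-average over $(t/2,t]\times B(x,t)$, and let $[F]_Q$ be its $\L^r$-average over $\bar Q$. Then
\[
\|F\|_{\T^{p,q,r}_0}=\Big\|\Big(\int_0^\infty A_F^q\,\frac{\d t}t\Big)^{\frac1q}\Big\|_{\L^p},\qquad
\|F\|_{\T^{\infty,q,r}_0}=\sup_{\tau,y}\Big(\int_0^\tau\fint_{B(y,\tau)}A_F^q\,\frac{\d x\,\d t}t\Big)^{\frac1q},
\]
and $\|F\|_{\T^{p,q,r}_\beta}=\|s^{-\beta}F\|_{\T^{p,q,r}_0}$. The sequence spaces $\mathrm f_{p,q}$ are defined by
\[
\|c\|_{p,q}=\Big\|\Big(\sum_Q|c_Q|^q\mathbf 1_Q\Big)^{\frac1q}\Big\|_{\L^p},\qquad
\|c\|_{\infty,q}=\sup_P\Big(\frac1{|P|}\sum_{Q\subset P}|Q||c_Q|^q\Big)^{\frac1q}.
\]
Infinite $q$ or $r$ are interpreted as usual. Double integrals without measure are taken over $\IR^{d+1}_+$ with respect to $\d x\,\d t/t$.

\section{Characterization of Triebel--Lizorkin spaces}\label{sec:char}

We first say what a kernel and an extension are. For $\kappa\geq0$, let $\cM_\kappa$ be the algebra of functions $m$ on $\IR^d\setminus\{0\}$ such that
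\[
m(D)\psi\coloneqq\mathcal F^{-1}(m\hat\psi)\in\L^1(\jb x^\kappa\,\d x)\qquad(\psi\in\cS_c).
\]
These functions are continuous. If $m\in\cM_\kappa$ has no zeros, then $1/m\in\cM_\kappa$, by the local Wiener lemma for Beurling algebras \cite{RS}.

Let $\cB_\kappa$ be the set of $f\in\cS'_\infty$ with $\psi*f=O(\jb x^\kappa)$ for all $\psi\in\cS_c$. Every $f\in\cS'_\infty$ lies in some $\cB_\kappa$, and $\F^\beta_{p,q}\subset\cB_0$. For $m\in\cM_\kappa$, $f\in\cB_\kappa$ and $\psi\in\cS_c$, we define $(m(D)\psi)*f$ as $(m(D)\psi)*(\tilde\psi*f)$, where $\tilde\psi\in\cS_c$ has Fourier transform $1$ near the support of $\hat\psi$. We write $g=m(D)f$ if $\psi*g=(m(D)\psi)*f$ for all $\psi\in\cS_c$.

\begin{definition}\label{def:char}
A \emph{kernel} is a distribution $\Phi\in\cS'_\infty$ with $\hat\Phi\in\cM_0$. Let $\hat\Phi\in\cM_\kappa$ and $f\in\cB_\kappa$ for some $\kappa$. A measurable function $F$ on $\IR^{d+1}_+$ is an \emph{extension} of $f$ if, for almost every $s$, the function $F(s,\cdot)$ is integrable against some power of $\jb x$ and $F(s,\cdot)=\hat\Phi(sD)f$.

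We say that $\Phi$ \emph{characterizes} $\F^\beta_{p,q}$ in $\T^{p,q,r}_\beta$ if the following hold.
\begin{enumerate}
\item[(a)] For $f\in\F^\beta_{p,q}$, the series $Ef=\sum_j\Phi_s*\Delta_jf$ converges in $\L^1_{\mathrm{loc}}(\IR^{d+1}_+)$ to an extension of $f$, and $\|Ef\|_{\T^{p,q,r}_\beta}\lesssim\|f\|_{\F^\beta_{p,q}}$.
\item[(b)] If $f$ has an extension $F\in\T^{p,q,r}_\beta$, then $f\in\F^\beta_{p,q}$ and $\|f\|_{\F^\beta_{p,q}}\lesssim\|F\|_{\T^{p,q,r}_\beta}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $\beta\in\IR$, $0<p,q\leq\infty$, $1\leq r\leq\infty$, and let $\Phi$ be a kernel.
\begin{enumerate}
\item[(i)] If $(\mathrm D_p)$ and \emph{(T)} hold, then $\Phi$ characterizes $\F^\beta_{p,q}$ in $\T^{p,q,r}_\beta$. If in addition $r>1$, then $\|Ef\|_{\T^{p,q,\rho}_\beta}\simeq\|f\|_{\F^\beta_{p,q}}$ for all $0<\rho\leq r$ and $f\in\F^\beta_{p,q}$.
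\item[(ii)] If $p=\infty$, then $(\mathrm D_\infty)$ and \emph{(T)} are also necessary.
\item[(iii)] If $1<p<\infty$ and $q\geq1$, or if $p=q\geq1$, then \emph{(T)} alone implies \emph{(b)}.
\end{enumerate}
\end{theorem}

\begin{remark}
Finite measures and compactly supported distributions are kernels. If $r=\infty$, then every $\Phi\in\cS'_\infty$ satisfying $(\mathrm D_\infty)$ is a kernel. Indeed, $|\Phi*\psi*g(0)|\lesssim\|\psi*g\|_{\F^\beta_{\infty,q}}\lesssim_\psi\|g\|_\infty$ for $\psi\in\cS_c$ and $g\in\cS$, so that $\Phi*\psi\in\L^1$.
\end{remark}

We use the following known facts. Items (1)--(4) are due to Frazier and Jawerth \cite[Thms.~2.2, 3.3, 7.2 and Sec.~5]{FJ}, and (5) is \cite[Prop.~3.12--3.14]{Haardt}.

\begin{lemma}\label{lem:tools}
Let $0<p,q,r\leq\infty$ and $\beta\in\IR$.
\begin{enumerate}
\item For $\psi\in\cS_c$, the maps $S_\psi f=(\ell(Q)^{-\beta}\psi_{\ell(Q)}*f(x_Q))_Q$ and $U_\psi c=\sum_Qc_Q\ell(Q)^\beta\psi^Q$ are bounded from $\F^\beta_{p,q}$ to $\mathrm f_{p,q}$ and back, and $U_\varphi S_\varphi=I$ on $\cS'_\infty$. Moreover, $\sum_{k\in\IZ^d}h(k)\varphi(\cdot-k)=h*\varphi$ if $h\in\cS'$ has spectrum in $\{|\xi|\leq2\}$.
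\item Let $J>d/\min\{1,p,q\}$ and $\varepsilon>0$. The matrix with entries
\[
\min\Big\{\Big(\frac{\ell(P)}{\ell(Q)}\Big)^\varepsilon,\Big(\frac{\ell(Q)}{\ell(P)}\Big)^J\Big\}\Big(1+\frac{|x_P-x_Q|}{\max\{\ell(P),\ell(Q)\}}\Big)^{-J}
\]
in row $P$ and column $Q$ is bounded on $\mathrm f_{p,q}$.
\item If $p\leq\min\{1,q\}$, then every $c\in\mathrm f_{p,q}$ is a sum $\sum_k\lambda_kc^k$ with $\sum_k|\lambda_k|^p\lesssim\|c\|_{p,q}^p$, where $c^k$ is supported on the subcubes of a dyadic cube $P_k$ and $\|c^k\|_{q,q}\leq|P_k|^{1/q-1/p}$.
\item If $c$ is supported on the subcubes of $P_0$, then $\|c\|_{p,q}\lesssim\|c\|_{\infty,q}$.
\item We have $\|F\|_{\T^{p,q,r}_0}\simeq\|([F]_Q)_Q\|_{p,q}$. Enlarging the Whitney boxes by a fixed factor gives an equivalent quasi-norm.
\end{enumerate}
\end{lemma}

Items (1), (2) and (5) imply, for $\Psi\in\cS_c$,
\begin{gather}
\|\varphi_s*f\|_{\T^{p,q,\infty}_\beta}\lesssim\|f\|_{\F^\beta_{p,q}},\label{eq:smooth}\\
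\Big\|\Big(\int_0^\infty\big(\varphi_{\ell(Q)}*\Psi_s*F(s,\cdot)\big)(x_Q)\,\frac{\d s}s\Big)_Q\Big\|_{p,q}\lesssim\|F\|_{\T^{p,q,1}_0}.\label{eq:synth}
\end{gather}
Indeed, in both cases only comparable scales interact, and the interaction decays rapidly in space.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing $\hat\Phi$ by $|\xi|^{-\beta}\hat\Phi$ and $f$ by $|D|^\beta f$, we may assume $\beta=0$.

\step{Step 1: $(\mathrm D_p)$ implies (a).}
For finitely supported $c$ we have $U_\varphi c\in\cS_c$, so that $\|\Phi_s*U_\varphi c\|_{\T^{p,q,r}_0}\lesssim\|c\|_{p,q}$. If $c\in\mathrm f_{p,q}$ lives on finitely many generations, then it is bounded, and its finite truncations $c^n$ satisfy $\Phi_s*U_\varphi c^n\to\Phi_s*U_\varphi c$ pointwise by dominated convergence. By Fatou's lemma, the estimate extends to such $c$. Restricting $S_\varphi f$ to finitely many generations and inserting signs, we get
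\[
\Big\|\sum_j\pm\,\Phi_s*\Delta_jf\Big\|_{\T^{p,q,r}_0}\lesssim\|f\|_{\F^0_{p,q}}
\]
for all finite sums.

Let $I\subset(0,\infty)$ be a compact interval. Since $r\geq1$, the tent space embeds into $Y=\L^1(I\times\IR^d,\jb x^{-d-1}\,\d s\,\d x)$. Suppose that the series $Ef$ does not converge in $Y$. Then there are $\delta>0$ and partial sums $H_1,H_2,\dots$ over disjoint finite sets of indices with $\|H_k\|_Y\geq\delta$. The Cauchy--Schwarz and Khintchine inequalities give
\[
\delta\sqrt n\leq\Big\|\Big(\sum_{k\leq n}|H_k|^2\Big)^{\frac12}\Big\|_Y\lesssim\mathbb E\Big\|\sum_{k\leq n}\pm H_k\Big\|_Y\lesssim\|f\|_{\F^0_{p,q}}
\]
for all $n$, which is impossible. Hence the series converges in $Y$. A subsequence of the partial sums converges almost everywhere, and in $\L^1(\jb x^{-d-1}\,\d x)$ for almost every $s$. Thus $Ef$ is an extension of $f$, and Fatou's lemma gives the bound.

\step{Step 2: A homogeneous multiplier.}
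Assume (T). By continuity and compactness, there is $0\leq\eta\in C_c^\infty(\IR^d\setminus\{0\})$ such that $\int_0^\infty(\eta|\hat\Phi|^2)(s\xi)\,\frac{\d s}s\geq2$ for all $\xi\neq0$. Approximating $\eta\overline{\hat\Phi}$ uniformly by smooth functions supported in a fixed annulus, we find $\Psi\in\cS_c$ such that
\[
m(\xi)\coloneqq\int_0^\infty\hat\Psi(s\xi)\hat\Phi(s\xi)\,\frac{\d s}s\quad\text{satisfies}\quad\operatorname{Re}m\geq1.
\]
The function $m$ is homogeneous of degree zero. If $\hat\Phi\in\cM_\kappa$, then $m\in\cM_\kappa$, because $m(D)\psi=\int\Phi_s*\Psi_s*\psi\,\frac{\d s}s$ is the integral of a continuous, compactly supported function with values in $\L^1(\jb x^\kappa\,\d x)$.

Let $F\in\T^{p,q,r}_0$ be an extension of $f\in\cB_\kappa$, and let $c$ be the sequence in \eqref{eq:synth}. Then $c_Q=((m(D)\varphi_{\ell(Q)})*f)(x_Q)$, so $U_\varphi c=m(D)f$ by Lemma~\ref{lem:tools}(1). Therefore
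\begin{equation}\label{eq:mf}
\|m(D)f\|_{\F^0_{p,q}}\lesssim\|F\|_{\T^{p,q,1}_0}\leq\|F\|_{\T^{p,q,r}_0}.
\end{equation}

\step{Step 3: Proof of (b).}
Under $(\mathrm D_p)$, estimate \eqref{eq:mf} shows that $\|m(D)f\|_{\F^0_{p,q}}\lesssim\|f\|_{\F^0_{p,q}}$ on $\cS_c$. By Theorem~\ref{thm:wiener} below, $m(D)$ is invertible on $\F^0_{p,q}$. In the cases listed in (iii), that theorem does not need $(\mathrm D_p)$.

Now let $f$ and $F$ be as in Step~2. By \eqref{eq:mf}, there is $f'\in\F^0_{p,q}$ with $m(D)f'=m(D)f$ and $\|f'\|_{\F^0_{p,q}}\lesssim\|F\|_{\T^{p,q,r}_0}$. Since $1/m\in\cM_\kappa$, the operator $m(D)$ is injective on $\cB_\kappa$. Hence $f=f'$.

\step{Step 4: The remaining assertions.}
The direct estimate passes from $r$ to every $\rho\leq r$, which settles the case $\rho\geq1$. If $\rho<1<r$, then H\"older's inequality gives $\theta\in(0,1)$ with
\[
\|f\|_{\F^0_{p,q}}\lesssim\|Ef\|_{\T^{p,q,1}_0}\lesssim\|Ef\|_{\T^{p,q,\rho}_0}^\theta\|Ef\|_{\T^{p,q,r}_0}^{1-\theta}\lesssim\|Ef\|_{\T^{p,q,\rho}_0}^\theta\|f\|_{\F^0_{p,q}}^{1-\theta}.
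\]
This completes (i). For (ii), note that (a) contains $(\mathrm D_\infty)$. If $\hat\Phi$ vanishes on the ray through $\xi$, then $F=0$ is an extension of the non-zero element $e^{ix\cdot\xi}$ of $\F^0_{\infty,q}$, and (b) fails.
\end{proof}

\section{A Wiener lemma for homogeneous multipliers}\label{sec:wiener}

This section proves the inversion theorem that was used above.

\begin{theorem}\label{thm:wiener}
Let $0<p,q\leq\infty$, and let $m\in\cM_0$ be homogeneous of degree zero. Assume that
\begin{equation}\label{eq:mbounded}
\|m(D)f\|_{\F^0_{p,q}}\lesssim\|f\|_{\F^0_{p,q}}\qquad(f\in\cS_c).
\end{equation}
Then $m(D)$ is bounded on $\F^0_{p,q}$, and it is a limit in operator norm of multipliers with smooth symbols $m_N$ satisfying $m_N(2\xi)=m_N(\xi)$. If $m$ has no zeros, then $m(D)$ is invertible. Assumption \eqref{eq:mbounded} holds automatically if $1<p<\infty$ and $q\geq1$, or if $p=q\geq1$.
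\end{theorem}

We need two lemmas. The first passes from $p\geq q$ to the diagonal. Its idea, to repeat a sparse configuration at many scales, is taken from Christ and Seeger \cite{CS}. For a function $G$ on $\IR^{d+1}_+$ we put $\Lambda_Gc=\sum_Qc_QG_Q$.

\begin{lemma}\label{lem:scales}
Let $0<q<\infty$, $q\leq p\leq\infty$ and $r\geq1$. If $\|\Lambda_Gc\|_{\T^{p,q,r}_0}\lesssim\|c\|_{p,q}$ for all finitely supported $c$, then $\|\Lambda_Gc\|_{\T^{q,q,r}_0}\lesssim\|c\|_{q,q}$ for all such $c$. In particular, $G\in\T^{q,q,r}_0$.
\end{lemma}

\begin{proof}
After a translation and a dilation, $c$ is supported on cubes $Q\subset P_0$ with $\ell(Q)\geq2^{-N}$, where $N$ is as large as we wish. Put $H=\Lambda_Gc$ and $L=2N+2$. Let $\mathcal R$ consist of the cubes $R\subset P_0$ with
\[
\ell(R)=2^{-Li}\ \text{ for some }1\leq i\leq J,\qquad x_R\in2^L\ell(R)\IZ^d.
\]
Then $\sum_{R\in\mathcal R}|R|=J2^{-Ld}$. Let $c^R$ be the copy of $c$ under the affine map from $P_0$ to $R$. Put $\tilde c=\sum_R\pm c^R$ with independent random signs, so that $\Lambda_G\tilde c=\sum_R\pm H_R$.

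Fix a dyadic cube $P$ and consider $|P|^{-1}\sum_{Q\subset P}|Q||\tilde c_Q|^q$. A level $i$ with $2^{L-Li}\leq\ell(P)$ contributes at most $2^{-Ld}\|c\|_{q,q}^q$. At most two other levels contribute, each at most $(N+1)\sup_Q|c_Q|^q$. By Lemma~\ref{lem:tools}(4),
\[
\|\tilde c\|_{p,q}^q\lesssim J2^{-Ld}\|c\|_{q,q}^q+C(c,N).
\]

Let $\Omega=(2^{-N},2^N]\times(-2^N,2^N)^d$. Its affine images $\Omega_R$ are pairwise disjoint and lie in $(0,1]\times[-1,2]^d$. By the triangle inequality and the symmetry of the sign of $H_R$, we have $\mathbb E\,A_{\Lambda_G\tilde c}^q\geq\frac12A_{H_R}^q$. Hence, using $q\leq p$,
\[
J2^{-Ld}\iint_\Omega A_H^q=\sum_R\iint_{\Omega_R}A_{H_R}^q\lesssim\mathbb E\|\Lambda_G\tilde c\|_{\T^{p,q,r}_0}^q\lesssim J2^{-Ld}\|c\|_{q,q}^q+C(c,N).
\]
Divide by $J2^{-Ld}$, let $J\to\infty$, and then let $N\to\infty$.
\end{proof}

\begin{lemma}\label{lem:majorant}
Let $\theta\in\cS_c$. There is a sequence $c^*\geq0$, living on finitely many generations and rapidly decreasing in $x_Q$, with the following property. For $1\leq\lambda\leq2$ and $|v|_\infty\leq1$ we have $\theta(\lambda\cdot+v)=\sum_Qc_Q\varphi^Q$ with $|c_Q|\leq c_Q^*$.
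\end{lemma}

\begin{proof}
These functions form a bounded subset of $\cS$, and their spectra lie in a fixed annulus. Apply $U_\varphi S_\varphi=I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wiener}]
Put $u=\min\{1,p,q\}$. The $u$-th powers of all quasi-norms below are subadditive.

\step{Step 1: Discretization.}
We identify each generation with $\IZ^d$ by $Q\mapsto x_Q/\ell(Q)$. For $b\in\ell^1(\IZ^d)$, let $\Gamma_b$ be convolution with $b$ on every generation, and let $\hat b(\xi)=\sum_nb(n)e^{-in\cdot\xi}$. By Lemma~\ref{lem:tools}(1),
\[
U_\varphi\Gamma_bS_\varphi=\mu_b(D),\qquad\mu_b(\xi)\coloneqq\sum_j\hat\varphi(2^j\xi)^2\,\hat b(2^j\xi).
\]
Choose $\psi\in\cS_c$ such that $\hat\psi=1$ on $\{\frac12\leq|\xi|\leq2\}$ and $\hat\psi$ is supported in $\{\frac13<|\xi|<3\}$. Let $K=m(D)(\psi*\psi)$ and $a=K|_{\IZ^d}$. Then $a\in\ell^1$ and $\hat a=m\hat\psi^2$ on $[-\pi,\pi]^d$. Hence $\mu_a=m$.

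Suppose that $c$ is finitely supported on generations $\square_j$ with $j$ in one residue class modulo $4$. Then $S_\psi m(D)U_\psi c=\Gamma_ac$ on these generations. So \eqref{eq:mbounded} and Fatou's lemma show that $\Gamma_a$ is bounded on $\mathrm f_{p,q}$.

Moreover, $a\in\ell^u$. For $u=1$ there is nothing to prove. For $u=p$, apply $\Gamma_a$ to a sequence with one non-zero entry. For $u=q$, apply Lemma~\ref{lem:scales} to $G=\sum_{Q\in\square_0}a(x_Q)\mathbf 1_{\bar Q}$.

Fix an even smooth function $0\leq\chi\leq1$ with $\chi=1$ for $|x|_\infty\leq\frac12$ and $\chi=0$ for $|x|_\infty\geq1$. Put $b_N(n)=a(n)(1-\chi(2^{-N}n))$. In Steps~2--4 we prove that
\begin{equation}\label{eq:claim}
\|\Gamma_{b_N}\|_{\mathrm f_{p,q}\to\mathrm f_{p,q}}\to0\qquad(N\to\infty).
\end{equation}
Let $B_M=[-2^M,2^M)^d$ for $M\geq1$. Consider two cubes of side length $2^{-j}\leq1$ with indices $k$ and $n$. If one lies in $P_0$ and the other outside $B_M$, then
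\begin{equation}\label{eq:gap}
|k-n|_\infty>2^{M+j-1}.
\end{equation}
We also use the expansion
\begin{equation}\label{eq:fourier}
1-\chi(x-y)=\sum_{\nu\in\IZ^d}e^{i\nu\cdot x}w_\nu(y)\quad(x\in[0,1]^d,\ y\in\IR^d),\qquad\sum_\nu\|w_\nu\|_\infty^u<\infty.
\end{equation}
To obtain it, multiply the left-hand side by a cut-off in $x$ supported in $(-\pi,\pi)^d$, and expand in a Fourier series.

\step{Step 2: The case $q<p=\infty$.}
Let $\rho(c)^q=\sum_{Q\subset P_0}|Q||c_Q|^q$. By translation and dilation invariance, $\|\Gamma_b\|$ is the supremum of $\rho(\Gamma_bc)$ over the set $X$ of sequences with $\|c\|_{\infty,q}\leq1$ that are supported on cubes with $\ell(Q)\leq1$. Let $X_M$ consist of those $c\in X$ that vanish on the subcubes of $B_M$. We claim that
\[
\tau_M\coloneqq\sup_{c\in X_M}\rho(\Gamma_ac)\to0\qquad(M\to\infty).
\]

Suppose not. Since $\tau_M$ decreases, there is $\delta>0$ with $\tau_M>\delta$ for all $M$. Elements of $X_M$ are bounded by $1$. By \eqref{eq:gap}, each generation therefore contributes at most $(\sum_{|n|_\infty>2^{M-1}}|a(n)|)^q$ to $\rho(\Gamma_ac)^q$. So any given finite set of generations is negligible for large $M$. Using also Fatou's lemma, we choose inductively $M_1<M_2<\cdots$ and finitely supported $c^k\in X_{M_k}$ such that
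\begin{itemize}
\item $c^k$ is supported on subcubes of $B_{M_{k+1}}\setminus B_{M_k}$,
\item the $c^k$ live on pairwise disjoint sets of generations,
\item $\rho(\Gamma_ac^k)>\delta/2$.
\end{itemize}
Let $c=c^1+\dots+c^n$. A dyadic cube of side length at most $1$ meets the support of at most one $c^k$, and larger dyadic cubes are disjoint unions of unit cubes. Hence $\|c\|_{\infty,q}\leq1$. On the other hand, $\Gamma_a$ preserves generations, so $\rho(\Gamma_ac)^q\geq n(\delta/2)^q$. This contradicts the boundedness of $\Gamma_a$ and proves the claim.

Now let $c\in X$, and write $c=c'+c''$ with $c'$ supported on subcubes of $B_M$ and $c''\in X_M$. Young's inequality on each generation gives
\[
\rho(\Gamma_{b_N}c')\leq|B_M|^{1/q}\|b_N\|_{\ell^u}.
\]
For $c''$, consider an output cube in $P_0$ of side length $2^{-j}$ and index $k$. If $j\geq N$, then $b_N(k-n)=a(k-n)$ on the support of $c''$, by \eqref{eq:gap}. If $j<N$, then $2^{-N}k\in[0,1]^d$, and \eqref{eq:fourier} gives
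\[
b_N(k-n)=\sum_\nu e^{i\nu\cdot2^{-N}k}\,a(k-n)\,w_\nu(2^{-N}n).
\]
The set $X_M$ is stable under multiplication by sequences bounded by $1$. Thus $\rho(\Gamma_{b_N}c'')\leq C\tau_M$, with $C$ independent of $M$ and $N$. It follows that $\limsup_N\|\Gamma_{b_N}\|\leq C\tau_M$ for every $M$, which is \eqref{eq:claim}.

\step{Step 3: The case $p\leq1$ and $p<q$.}
This is the mirror image of Step~2, with $u=p$. Now let $X$ be the set of sequences supported on subcubes of $P_0$ with $\|c\|_{q,q}\leq1$. By Lemma~\ref{lem:tools}(3) and invariance, $\|\Gamma_b\|\lesssim\sup_{c\in X}\|\Gamma_bc\|_{p,q}$. Put
\[
\tau_M=\sup_{c\in X}\|\mathbf 1_{\IR^d\setminus B_M}\Gamma_ac\|_{p,q},
\]
where an indicator function restricts a sequence to the cubes contained in the set. By \eqref{eq:gap}, each generation contributes at most $\sum_{|n|_\infty>2^{M-1}}|a(n)|^p$ to $\tau_M^p$.

If $\tau_M>\delta$ for all $M$, we can therefore choose $M_1<M_2<\cdots$ and $c^k\in X$, living on disjoint finite sets of generations, with
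\[
\|\mathbf 1_{B_{M_{k+1}}\setminus B_{M_k}}\Gamma_ac^k\|_{p,q}>\delta/2.
\]
Then $c=c^1+\dots+c^n$ satisfies $\|c\|_{p,q}\leq\|c\|_{q,q}\leq n^{1/q}$ and $\|\Gamma_ac\|_{p,q}\geq n^{1/p}\delta/2$. Since $p<q$, this is impossible for large $n$. Hence $\tau_M\to0$.

For $c\in X$, the inequalities of H\"older and Young give
\[
\|\mathbf 1_{B_M}\Gamma_{b_N}c\|_{p,q}\leq|B_M|^{1/p-1/q}\|b_N\|_{\ell^u}.
\]
The part outside $B_M$ is at most $C\tau_M$ as in Step~2, where \eqref{eq:fourier} is now applied with $x=2^{-N}n$ for the input index $n$. This gives \eqref{eq:claim}.

\step{Step 4: The remaining cases.}
If $p=q$, then $\|\Gamma_{b_N}\|\leq\|b_N\|_{\ell^u}\to0$. It remains to treat $u=\min\{1,q\}<p<\infty$. We apply Lemma~\ref{lem:majorant} to $\theta=\psi*\psi$. Since $m$ is homogeneous,
\[
|K(\lambda y+v)|\leq H(y)\coloneqq\sum_Qc_Q^*\,|m(D)\varphi^Q(y)|\qquad(1\leq\lambda\leq2,\ |v|_\infty\leq1).
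\]
As $m(D)\varphi=\sum_na(n)\varphi(\cdot-n)$ belongs to $\L^u$, so does $H$. Let $H_N$ be the restriction of $H$ to $\{|y|_\infty\geq2^{N-3}\}$. For $N\geq2$ and $|z-n|_\infty\leq1$ we then have
\[
|b_N(n)|^u\leq\int_1^2H_N(z/\lambda)^u\,\d\lambda.
\]
With $g_j=\sum_{Q\in\square_j}|c_Q|^u\mathbf 1_Q$, we obtain
\begin{align*}
\sum_{Q\in\square_j}|(\Gamma_{b_N}c)_Q|^u\mathbf 1_Q(x)&\leq\sum_n|b_N(n)|^ug_j(x-2^jn)\\
&\leq2^d\int_{\IR^d}H_N(y)^u\int_1^2g_j(x-2^j\lambda y)\,\d\lambda\,\d y.
\end{align*}
The inner average is dominated by the one-dimensional maximal function of $g_j$ in the direction of $y$. These averages thus define an operator on $\L^{p/u}(\ell^{q/u})$ that is bounded uniformly in $y$. For $q/u>1$ this is the Fefferman--Stein inequality \cite{FS71}. For $q/u=1$ it follows by duality from the scalar maximal theorem. Minkowski's inequality yields $\|\Gamma_{b_N}\|\lesssim\|H_N\|_{\L^u}\to0$.

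This step used only that $a\in\ell^u$. Convolution with the finitely supported sequence $a-b_N$ is bounded by Lemma~\ref{lem:tools}(2). Hence $\Gamma_a$ is bounded without \eqref{eq:mbounded} when $u=1$, which proves the last assertion of the theorem.

\step{Step 5: Inversion.}
The symbols $m_N=\mu_{a-b_N}$ are smooth and invariant under $\xi\mapsto2\xi$. The error $e_N=m_N-m=-\mu_{b_N}$ tends to zero uniformly, and $\|e_N(D)\|\to0$ by \eqref{eq:claim}. We conclude as in Newman's proof of Wiener's lemma \cite{Newman}.

A smooth symbol $\mu$ with $\mu(2\xi)=\mu(\xi)$ equals $\mu_b$, where $\hat b=\mu\hat\psi$ on $[-\pi,\pi]^d$. By Lemma~\ref{lem:tools}(2), there is $L$ such that $\|\mu(D)\|$ is controlled by the $C^L$-norm of $\mu$ on $\{\frac13\leq|\xi|\leq3\}$. Let $\delta=\min|m|>0$, and fix $N$ with $\|e_N\|_\infty\leq\delta/4$ and $\|e_N(D)\|\leq\delta/4$. Then
\[
\|m_N^{-k-1}(D)\|\leq C_N(k+1)^L(3\delta/4)^{-k-1}.
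\]
So the terms of $\sum_{k\geq0}m_N^{-k-1}(D)\,e_N(D)^k$ have norm $O((k+1)^L3^{-k})$. The series converges in operator norm, and its sum is the inverse of $m(D)=m_N(D)-e_N(D)$.
\end{proof}

\section{Explicit conditions at the endpoint}\label{sec:explicit}

By Theorem~\ref{thm:main}, it remains to understand $(\mathrm D_\infty)$. Throughout this section, $0<q<\infty$ and $\Phi$ is a kernel. Unless stated otherwise, $1\leq r\leq\infty$. We test $\Phi$ on the single function $\varphi$ and put
\[
G(s,x)=s^{-\beta}(\Phi_s*\varphi)(x),\qquad A=A_G,\qquad\Theta(t)=\iint_{\{\sigma\leq t\max(1,|y|)\}}A(\sigma,y)\,\frac{\d y\,\d\sigma}\sigma.
\]
Note that $s^{-\beta}\Phi_s*U_\varphi c=\Lambda_Gc$ and $\|\Phi_s*\varphi\|^q_{\T^{q,q,r}_\beta}=\iint A^q$. We also record that, for $t<1$,
\begin{equation}\label{eq:region}
\sigma\leq t\max(1,|y|)\quad\Longrightarrow\quad\sigma\leq t^{1/2}\ \text{ or }\ |y|\geq t^{-1/2}.
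\end{equation}

\begin{theorem}\label{thm:direct}
The following hold.
\begin{enumerate}
\item[(i)] $(\mathrm D_\infty)$ implies $(\mathrm D_q)$.
\item[(ii)] $(\mathrm D_q)$ implies $(\mathrm D_\infty)$, provided that
\begin{equation}\label{eq:dini}
\int_0^{t_0}\Theta(t)^q\,\frac{\d t}t<\infty\qquad\text{for some }t_0>0.
\end{equation}
\item[(iii)] The condition $\iint A^{\min\{1,q\}}<\infty$ implies $(\mathrm D_q)$, and it is equivalent to $(\mathrm D_q)$ if $q\leq1$.
\item[(iv)] If $q\geq1$ and $\iint A(\sigma,y)\log^{1/q}(e+\jb y/\sigma)<\infty$, then $(\mathrm D_\infty)$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:scales} and Fatou's lemma. For the other parts, let $f\in\cS_c$ and $h(t,y)=t^{-\beta}(\varphi_t*f)(y)/\log2$. Calder\'on's formula $f=\int_0^\infty t^\beta\varphi_t*h(t,\cdot)\,\frac{\d t}t$ gives
\begin{equation}\label{eq:calderon}
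s^{-\beta}(\Phi_s*f)(x)=\iint h(t,y)\,G\Big(\frac st,\frac{x-y}t\Big)\,t^{-d}\,\frac{\d y\,\d t}t.
\end{equation}

\step{Step 1: Proof of (ii).}
Let $\|f\|_{\F^\beta_{\infty,q}}=1$. By invariance, it suffices to bound the integral over $(0,1)\times B(0,1)$ in the tent space quasi-norm. Let $R=1+1/t_0$ and $Z=(0,R]\times B(0,R)$. Split $f=f'+f''$ by inserting $h\mathbf 1_Z$ and $h\mathbf 1_{Z^c}$ into Calder\'on's formula.

We have $f'\in\cS_c$. By \eqref{eq:synth} with $\Psi=|D|^\beta\varphi$, and by \eqref{eq:smooth},
\[
\|f'\|_{\F^\beta_{q,q}}\lesssim\|h\mathbf 1_Z\|_{\T^{q,q,1}_0}\lesssim_R\|h\|_{\T^{\infty,q,1}_0}\lesssim1.
\]
Thus $(\mathrm D_q)$ controls the contribution of $f'$.

For $f''$ we use \eqref{eq:calderon}, the bound $|h|\lesssim1$ and Minkowski's inequality. Substitute $\sigma=s/t$ and $z=(x-y)/t$. If $|x|<1$ and $(t,y)\notin Z$, then $t\max(1,|z|)\geq1/t_0$, that is, $\sigma\leq t_0s\max(1,|z|)$. Hence the Whitney average of $s^{-\beta}\Phi_s*f''$ at $(s,x)$ is at most $C\,\Theta(t_0s)$, and \eqref{eq:dini} applies.

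\step{Step 2: Proof of (iii) and (iv).}
If $q\leq1$, then $\iint A_{\Lambda_Gc}^q\leq\sum_Q|Q||c_Q|^q\iint A^q$, which gives $(\mathrm D_q)$. Necessity follows by taking $f=\varphi$. If $q>1$, apply Minkowski's inequality to \eqref{eq:calderon}, and then Young's inequality in $x$ and in $s$. This gives
\[
\|\Phi_s*f\|_{\T^{q,q,r}_\beta}\leq\Big(\iint A\Big)\Big(\iint|h|^q\Big)^{\frac1q},
\]
and \eqref{eq:smooth} finishes the proof of (iii). Finally, for $q\geq1$, Minkowski's inequality shows that
\[
\Big(\int_0^1\Theta(t)^q\,\frac{\d t}t\Big)^{\frac1q}\leq\iint A(\sigma,y)\log^{1/q}(e+\jb y/\sigma).
\]
So (iv) follows from (ii) and (iii).
\end{proof}

For $q<1$, the spatial part of \eqref{eq:dini} is automatic. The reason is that $A$ cannot be concentrated on a short piece of a ray.

\begin{lemma}\label{lem:decay}
If $q\leq1$ and $\iint A^q<\infty$, then $A(t,y)\lesssim(1+t+|y|)^{-1/q}$.
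\end{lemma}

\begin{proof}
We have $(\Phi_{\lambda s}*\varphi)(\lambda x+v)=(\Phi_s*\varphi(\lambda\cdot+v))(x)$. Lemma~\ref{lem:majorant} therefore gives
\[
|G(\lambda s,\lambda x+v)|\lesssim G^*(s,x)\coloneqq\sum_Qc_Q^*|G_Q(s,x)|\qquad(1\leq\lambda\leq2,\ |v|_\infty\leq1),
\]
and $G^*\in\T^{q,q,r}_0$. Let $A^+(t,y)$ be the $\L^r$-average of $G^*$ over $(t/8,t]\times B(y,2t)$. Then $A(t,y)\lesssim A^+(t',y')$ whenever $t\leq t'\leq2t$ and $y'$ is within distance $t$ of one of the points $(y-v)/\lambda$. The set of these $y'$ has measure $\gtrsim1+t+|y|$. Integrating over $(t',y')$, we get
\[
(1+t+|y|)A(t,y)^q\lesssim\iint(A^+)^q,
\]
which is finite by Lemma~\ref{lem:tools}(5).
\end{proof}

\begin{corollary}\label{cor:exact}
In each of the following cases, the stated condition is necessary and sufficient for $\Phi$ to characterize $\F^\beta_{\infty,q}$ in $\T^{\infty,q,r}_\beta$.
\begin{enumerate}
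\item[(i)] Let $q<1$, and let $\hat\Phi(\xi)=O(|\xi|^\beta|\log|\xi||^{-\gamma})$ at the origin for some $\gamma>\frac1{q(1-q)}$. The condition is \emph{(T)} together with $\Phi_s*\varphi\in\T^{q,q,r}_\beta$.
\item[(ii)] Let $\Phi$ be a compactly supported distribution. The condition is \emph{(T)} together with $(\mathrm D_q)$.
\item[(iii)] Let $\beta=0$ and $q=r=2$, and let $\Phi$ be a measure with $\int\log^{3/2}(e+|y|)\,\d|\Phi|(y)<\infty$. The condition is that
\[
0<\int_0^\infty|\hat\Phi(s\xi)|^2\,\frac{\d s}s\leq C\qquad\text{for all }\xi\neq0.
\]
\end{enumerate}
\end{corollary}

For $\beta<0$, case (i) includes every finite measure. Case (iii) is the Carleson measure characterization of $\mathrm{BMO}=\F^0_{\infty,2}$.

\begin{proof}
By Plancherel's theorem and Fatou's lemma, the condition in (iii) is (T) together with $(\mathrm D_2)$. In view of Theorems~\ref{thm:main} and~\ref{thm:direct}, it remains to show in each case that $(\mathrm D_q)$ implies $(\mathrm D_\infty)$.

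\step{Case (i).}
For small $\sigma$ we have $A(\sigma,y)\lesssim\log^{-\gamma}(1/\sigma)$. By \eqref{eq:region} and Lemma~\ref{lem:decay}, $A\lesssim\log^{-\gamma}(1/t)$ on the region defining $\Theta(t)$, for small $t$. Hence $\Theta(t)\lesssim\log^{-\gamma(1-q)}(1/t)\iint A^q$, and \eqref{eq:dini} holds.

\step{Case (ii).}
We may assume $\Phi\neq0$. Let $k$ be the order of vanishing of $\hat\Phi$ at the origin. As $s\to0$, the functions $s^{-k}\Phi_s*\varphi$ converge in $\cS$ to a non-zero limit. Thus $\iint A^q<\infty$ forces $k>\beta$, and $|G(s,x)|\lesssim s^{k-\beta}\jb x^{-N}$ for $s\leq1$ and all $N$. Since $\Phi$ has compact support, there is $C$ such that $|G(s,x)|\lesssim|x|^{-N}$ for $s\geq1$ and $|x|\geq Cs$. These bounds give $\Theta(t)\lesssim t^{k-\beta}$ for small $t$.

\step{Case (iii).}
Here we argue as in \cite{FS72}. Let $\|f\|_{\mathrm{BMO}}=1$ and $B=B(0,1)$, and let $f_B$ be the mean of $f$ over $B$. Since $\hat\Phi(0)=0$, we may replace $f$ by $f-f_B$. The part $(f-f_B)\mathbf 1_{2B}$ is controlled by Plancherel's theorem. For $s\leq1$, the remaining part $f_1$ satisfies
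\[
\|\Phi_s*f_1\|_{\L^2(B)}\leq\int_{s|y|\geq1}\|f-f_B\|_{\L^2(B-sy)}\,\d|\Phi|(y)\lesssim\int_{s|y|\geq1}\log(e+|y|)\,\d|\Phi|(y).
\]
By Minkowski's inequality, the norm of the right-hand side in $\L^2((0,1),\frac{\d s}s)$ is at most $\int\log^{3/2}(e+|y|)\,\d|\Phi|(y)$.
\end{proof}

We now determine the kernels for which the characterization holds for all $q$ and all $r$, including $r<1$.

\begin{theorem}\label{thm:universal}
A kernel $\Phi$ characterizes $\F^\beta_{\infty,q}$ in $\T^{\infty,q,r}_\beta$ for all $0<q<\infty$ and $0<r\leq\infty$ if and only if \emph{(T)} holds, $\hat\Phi\in C^\infty(\IR^d\setminus\{0\})$, and for all $\alpha$ and $N$,
\begin{equation}\label{eq:universal}
|\partial^\alpha\hat\Phi(\xi)|\lesssim
\begin{cases}
|\xi|^{\beta-|\alpha|}\log^{-N}(e/|\xi|),&0<|\xi|\leq1,\\
|\xi|^{-N},&|\xi|\geq1.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
For a Schwartz function, \eqref{eq:universal} means that the moments of order at most $\beta$ vanish. In that case $Ef$ is the convolution of $\Phi_s$ with the usual realization $\sum_j\Delta_jf$ of $f$. Conversely, the convolution of $\Phi_s$ with any distribution on which it is defined is an extension. So Theorem~\ref{thm:universal} contains \cite[Thm.~2.5]{Haardt}, read modulo polynomials.
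\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
The Fourier transform of $G(s,\cdot)$ is $s^{-\beta}\hat\Phi(s\cdot)\hat\varphi$. It is supported in $(-\pi,\pi)^d$, where its Fourier coefficients are the values $G(s,n)$, $n\in\IZ^d$. Hence \eqref{eq:universal}, including smoothness, is equivalent to
\begin{equation}\label{eq:Gbounds}
|G(s,x)|\lesssim\jb x^{-N}
\begin{cases}
\log^{-N}(e/s),&s\leq1,\\
s^{-N},&s\geq1,
\end{cases}
\end{equation}
for all $N$, and it suffices to know \eqref{eq:Gbounds} for $x\in\IZ^d$.

\step{Step 1: Necessity.}
Take $r=\infty$. Theorem~\ref{thm:direct} and Lemma~\ref{lem:decay}, applied for all $q<1$, give $|G(s,x)|\lesssim(1+s+|x|)^{-N}$ for all $N$. By Bernstein's inequality, $G(s,\cdot)$ is Lipschitz uniformly in $s$. It remains to find the logarithmic decay.

Fix $n\in\IZ^d$ and $2^{-J-1}<\sigma\leq2^{-J}$ with $J\geq2$. Let $Q_j=2^j(P_0-n)$ for $J/2\leq j<J$. Let $c$ have independent random signs on these cubes and vanish elsewhere. Since $c$ has at most one entry per generation, $\|c\|_{\infty,q}^q\leq2$. The sets $[2^j\sigma,2^{j+1}\sigma)\times B(0,1)$ are disjoint subsets of $(0,1]\times B(0,1)$. On the $j$-th of them,
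\[
A_{G_{Q_j}}(t,x)\geq|G(\sigma,n+2^{-j}x)|\geq|G(\sigma,n)|-C2^{-J/2}.
\]
Averaging over the signs as in Lemma~\ref{lem:scales}, we obtain from $(\mathrm D_\infty)$ that
\[
J\big(|G(\sigma,n)|-C2^{-J/2}\big)_+^q\lesssim1.
\]
So $|G(\sigma,n)|\lesssim J^{-1/q}$ for every $q$. Taking the geometric mean with the first bound gives \eqref{eq:Gbounds}.

\step{Step 2: Sufficiency for $r\geq1$.}
Assume \eqref{eq:Gbounds} and take $r=\infty$. Then $A(t,y)\lesssim\log^{-N}(e/t)\jb y^{-N}$ for $t\leq1$, and $A(t,y)\lesssim(t+|y|)^{-N}$ for $t\geq1$. Thus all positive powers of $A$ are integrable, and $\Theta(t)\lesssim\log^{-N}(1/t)$ for small $t$ by \eqref{eq:region}. Theorem~\ref{thm:direct} gives $(\mathrm D_\infty)$. Theorem~\ref{thm:main} now gives (a) for all $r$, and (b) for $r\geq1$.

\step{Step 3: Property (b) for $r<1$.}
We use the maximal function technique of Str\"omberg and Torchinsky \cite{ST}; see also \cite{BPT,BC}. We may assume $\beta=0$. Let $F\in\T^{\infty,q,r}_0$ be an extension of $f$. For $t\in2^{\IZ}$ put
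\[
\mathfrak M(t,x)=\sup_{j\geq0,\,y\in\IR^d}2^{-jN}\jb{(x-y)/t}^{-N}|\varphi_{2^{-j}t}*f(y)|.
\]
This is finite if $N$ is large enough, depending on $f$.

By (T) and a partition of unity, there are finitely many compact intervals $I_i\subset(0,\infty)$ and bounded families $(\Psi^{i,s})_{s\in I_i}$ in $\cS$, contained in $\cS_c$, such that $\varphi=\sum_i\Psi^{i,s_i}*\Phi_{s_i}$ for every choice of $s_i\in I_i$. Let $I=\bigcup_iI_i$.

Consider first $(t,x)=(1,0)$, and write $\mathfrak M=\mathfrak M(1,0)$. For $s\in I$, the rapid decay in \eqref{eq:universal} shows that $h_s=\sum_{j\geq0}\Phi_s*\Delta_{-j}f$ satisfies $|h_s(y)|\lesssim\mathfrak M\jb y^N$. The function $F(s,\cdot)-h_s$ has spectrum in $\{|\xi|\leq2\}$. Any such $h\in\cS'$ satisfies
\[
\sup_y\jb y^{-N'}|h(y)|\lesssim\|\jb\cdot^{-N'}h\|_{\L^r}\qquad(N'>0),
\]
as one sees by applying Nikol'skij's inequality \cite[Sec.~1.4]{Triebel} to the product of $h$ with translates of a band-limited Schwartz function. Let $N'=N+(d+1)/r$ and $V(s)=\|\jb\cdot^{-N'}F(s,\cdot)\|_{\L^r}$. We get $|F(s,y)|\lesssim(V(s)+\mathfrak M)\jb y^{N'}$, and therefore
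\[
|\varphi*f(0)|\leq\sum_i\int|\Psi^{i,s_i}(-y)||F(s_i,y)|\,\d y\lesssim\sum_i(V(s_i)+\mathfrak M)^{1-r}V(s_i)^r.
\]
Choose $s_i$ with $V(s_i)^r\leq\fint_{I_i}V^r$. After Young's inequality, translation and dilation, this gives
\[
|\varphi_t*f(x)|\leq\tfrac12\mathfrak M(t,x)+C\,W(t,x),\qquad W(t,x)^r\coloneqq\int_I\int_{\IR^d}\frac{|F(ts,x+ty)|^r}{\jb y^{N'r}}\,\d y\,\d s.
\]
Since $2^{-jN}\jb{(x-y)/t}^{-N}\mathfrak M(2^{-j}t,y)\leq\mathfrak M(t,x)$, we may insert this bound into the definition of $\mathfrak M$ and absorb the first term. The result is
\[
|(S_\varphi f)_P|^r\leq\mathfrak M(\ell(P),x_P)^r\lesssim\sum_{\ell(Q)\lesssim\ell(P)}\Big(\frac{\ell(Q)}{\ell(P)}\Big)^{Nr}\Big(1+\frac{|x_P-x_Q|}{\ell(P)}\Big)^{-Nr}[F]_Q^r.
\]
For large $N$, Lemma~\ref{lem:tools}(2) on $\mathrm f_{\infty,q/r}$ yields $\|f\|_{\F^0_{\infty,q}}\leq C_N\|F\|_{\T^{\infty,q,r}_0}$. In particular, $f\in\F^0_{\infty,q}$. So $\mathfrak M$ is finite for every $N$, and we can repeat the argument with $N$ independent of $f$.
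\end{proof}

\section{Counterexamples}\label{sec:counter}

We first show that Theorem~\ref{thm:main} does not extend to $r<1$. The kernel is a power of the discrete Laplacian.

\begin{proposition}
Let $0<q,r<1$ and $d(\frac1q-\frac1r)_+<\beta\leq d(\frac1q-1)$. Let $\hat\Phi(\xi)=(\sum_{i=1}^d(1-\cos\xi_i))^L$ with an integer $L>\beta/2$. Then $(\mathrm D_\infty)$ and \emph{(T)} hold, but the estimate $\|f\|_{\F^\beta_{\infty,q}}\lesssim\|\Phi_s*f\|_{\T^{\infty,q,r}_\beta}$ fails on $\cS$.
\end{proposition}

\begin{proof}
Condition (T) is clear. Let $\theta\in\cS$ and $G=s^{-\beta}\Phi_s*\theta$. The kernel $\Phi$ is a measure supported on a finite set $Y$. For all $N$,
\[
|G(s,x)|\lesssim s^{2L-\beta}\jb x^{-N}\quad(s\leq1),\qquad|G(s,x)|\lesssim s^{-\beta}\sum_{y\in Y}\jb{x-sy}^{-N}\quad(s\geq1).
\]
Hence $[G_Q]_P^r$ is dominated by the matrix of Lemma~\ref{lem:tools}(2) with $J=d+\beta r$ and $\varepsilon=(2L-\beta)r$. The lower bound on $\beta$ says precisely that $J>d/\min\{1,q/r\}$. Since $[\Lambda_Gc]_P^r\leq\sum_Q[G_Q]_P^r|c_Q|^r$, that lemma, applied on $\mathrm f_{\infty,q/r}$, gives
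\[
\|\Lambda_Gc\|_{\T^{\infty,q,r}_0}\lesssim\|c\|_{\infty,q}.
\]
For $\theta=\varphi$, this yields $(\mathrm D_\infty)$.

Now let $\int\theta\neq0$, and suppose that the converse estimate holds on $\cS$. Then $f=\sum_Qc_Q\ell(Q)^\beta\theta^Q$ satisfies $\|f\|_{\F^\beta_{\infty,q}}\lesssim\|c\|_{\infty,q}$ for finitely supported $c$. By \eqref{eq:smooth} and Lemma~\ref{lem:scales}, the function $H=s^{-\beta}\varphi_s*\theta$ lies in $\T^{q,q,1}_0$. But $s^d(\varphi_s*\theta)(s\cdot)\to\hat\theta(0)\varphi$ uniformly as $s\to\infty$. So the $\L^1$-Whitney averages of $H$ satisfy
\[
\int A_H(t,x)^q\,\d x\gtrsim t^{d-dq-\beta q}\geq1
\]
for large $t$. This is a contradiction.
\end{proof}

The second example shows that Theorem~\ref{thm:main}(iii) fails for $q<p=\infty$, and that the exponent $1/q$ in Theorem~\ref{thm:direct}(iv) cannot be lowered.

\begin{proposition}
Let $d\geq2$, $\beta=0$, $p=\infty$, $0<q<\infty$, $1\leq r\leq\infty$ and $0\leq\gamma<1/q$.
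\begin{enumerate}
\item[(i)] There is $\Phi\in\L^1$ that satisfies \emph{(T)} but not \emph{(b)}.
\item[(ii)] There is $\Phi\in\L^1$ with $\iint A(\sigma,y)\log^\gamma(e+\jb y/\sigma)<\infty$ that does not satisfy $(\mathrm D_\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the Banach space of homogeneous $m\in\cM_0$ of degree zero with
\[
\|m\|_{\mathcal H}=\int|m(D)\varphi(x)|\log^\gamma(e+|x|)\,\d x<\infty.
\]
We claim that some $m\in\mathcal H$ violates \eqref{eq:mbounded}. Otherwise, Theorem~\ref{thm:wiener} and the closed graph theorem give $\|m(D)\|\lesssim\|m\|_{\mathcal H}$ on $\F^0_{\infty,q}$.

Write $\xi=(\xi_1,\xi')$. Take $0\neq\chi\in C_c^\infty(\IR^{d-1})$ and $\delta=2^{-n}$, and put $m_\delta(\xi)=\chi(\xi'/(\delta\xi_1))$. Rescaling $\xi'$ shows that $m_\delta(D)\varphi(x)=\delta^{d-1}k_\delta(x_1,\delta x')$ with $k_\delta$ bounded in $\cS$. Hence $\|m_\delta\|_{\mathcal H}\lesssim n^\gamma$. Choose $g$ with $\hat g\in C_c^\infty(\IR^{d-1})$, $g(0)=0$ and $h(0)\neq0$, where $\hat h=\chi\hat g$. Then
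\[
f(x)=\sum_{j=1}^ne^{i2^jx_1}g(2^j\delta x')\quad\text{satisfies}\quad m_\delta(D)f(x)=\sum_{j=1}^ne^{i2^jx_1}h(2^j\delta x').
\]
For large $n$, the terms of these sums are exactly the Littlewood--Paley pieces. Since $g(0)=0$, we have
\[
\|f\|_{\F^0_{\infty,q}}^q\leq\sup_{x'}\sum_j|g(2^j\delta x')|^q\lesssim1.
\]
Testing on $P_0$ with the indices $j\leq n/2$ gives $\|m_\delta(D)f\|_{\F^0_{\infty,q}}^q\gtrsim n$. Thus $n^{1/q}\lesssim n^\gamma$, which is false. This proves the claim.

Adding a constant, we may assume that this $m$ has no zeros. For (i), take $\hat\Phi=\hat\varphi/m$. For $f\in\cS_c$, the function $\varphi_s*f$ is an extension of $m(D)f$. So (b) and \eqref{eq:smooth} would imply \eqref{eq:mbounded}.

For (ii), take $\hat\Phi=m\hat\varphi$. Then $G(s,\cdot)=\varphi_s*m(D)\varphi$ vanishes unless $\frac14\leq s\leq4$, and it is dominated by $\jb\cdot^{-N}*|m(D)\varphi|$. This gives the integral condition. Since $\Phi_s*f=\varphi_s*m(D)f$ and $\varphi$ satisfies (b), the estimate $(\mathrm D_\infty)$ would again imply \eqref{eq:mbounded}.
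\end{proof}

\end{document}
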